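# The slow entropy formula for all ergodic measures of smooth abelian actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Qiao computed the Katok–Thouvenot slow entropy of a smooth abelian action when the invariant measure is hyperbolic or absolutely continuous, and asked for the general case. We prove their formula, and its pointwise version, for every ergodic measure of a $C^{1+\beta}$ action of $\mathbb Z^k$ or $\mathbb R^k$. Norm balls in the acting group may be replaced by arbitrary convex bodies. We also prove a Shannon–McMillan–Breiman theorem at this scale and determine the norm that minimizes slow entropy.

## 1. Introduction

Let $M$ be a closed connected Riemannian manifold, let $A=\mathbb Z^k$ or $\mathbb R^k$, and let $t\mapsto\alpha^t$ be an action of $A$ on $M$ by $C^{1+\beta}$ diffeomorphisms, $0<\beta\le1$. If $A=\mathbb R^k$, we assume that the action is continuous and that the maps $\alpha^t$, $|t|\le1$, are uniformly Lipschitz. Let $\mu$ be **any** ergodic invariant probability measure.

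Let $\lambda_i:\mathbb R^k\to\mathbb R$ be the Lyapunov functionals. For $\lambda_i\ne0$, let $\gamma_i$ be the corresponding Ledrappier–Young transverse dimension [LY] of an element in general position. It does not depend on the element ([BRW], [DQ, Theorem 1.1]). For compact $K\subset\mathbb R^k$ put
$$\Delta(K)=\sum_{\lambda_i\ne0}\gamma_i\max_{t\in K}\lambda_i(t).$$

Let $K$ be a *convex body*, that is, a compact convex set with nonempty interior. It need not be symmetric or contain $0$. Put $F_n=nK\cap A$, and write $|F|$ for the Haar measure of $F\subset A$. For a finite measurable partition $Q$, the Bowen and Hamming distances are
$$d_n(x,y)=\sup_{t\in F_n}d(\alpha^tx,\alpha^ty),\qquad d_n^Q(x,y)=\frac{|\{t\in F_n:Q(\alpha^tx)\ne Q(\alpha^ty)\}|}{|F_n|}.$$
Denote their closed balls by $B_n(x,\epsilon)$ and $B_n^Q(x,\epsilon)$. Let $\operatorname{Cov}_n(\epsilon,\delta)$ and $\operatorname{Cov}^Q_n(\epsilon,\delta)$ be the least numbers of such $\epsilon$-balls covering measure at least $1-\delta$. When $K$ is the unit ball of a norm $p$, the growth rates of these numbers define the slow entropy $sh_\mu(\alpha,p)$ of Katok and Thouvenot [KT, KKR].

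### Previous results

For $k=1$, these growth rates and their local versions were determined by Katok [Ka] and Brin–Katok [BK]. Ben Ovadia and Rodriguez Hertz [BR] extended the local result to shrinking radii. In higher rank, A. Katok, S. Katok and Rodriguez Hertz [KKR] treated maximal rank actions.

The most general result I know is that of Dong and Qiao [DQ, Theorems 1.2 and 1.3]. For $K=\{p\le1\}$, they obtain $sh_\mu(\alpha,p)=\Delta(K)$ and the corresponding Brin–Katok formula, **provided that $\mu$ is hyperbolic or absolutely continuous**. Their appendix identifies the Bowen and Hamming covering rates. Their Question 7.1 asks for the formula for a general invariant measure. Their Question 7.3 asks for a Shannon–McMillan–Breiman theorem on Weyl chambers and cones.

### New results

**Theorem A.** For every ergodic $\mu$ and every convex body $K$, the following hold.

1. For almost every $x$,
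$$\lim_{\epsilon\to0}\liminf_{n\to\infty}\frac{-\log\mu(B_n(x,\epsilon))}{n}=\lim_{r\to0}\limsup_{n\to\infty}\frac{-\log\mu(B_n(x,e^{-rn}))}{n}=\Delta(K).$$
Consequently either expression may be written with $\liminf$ or $\limsup$.

2. For every finite $Q$ and $\epsilon>0$, almost everywhere $\limsup_n-\frac1n\log\mu(B_n^Q(x,\epsilon))\le\Delta(K)$. For every $\eta>0$ there are $Q$ and $\epsilon$ for which the corresponding $\liminf$ is at least $\Delta(K)-\eta$ almost everywhere. Any finite generating partition can serve as $Q$.

3. For every $\delta\in(0,1)$,
$$\lim_{\epsilon\to0}\limsup_{n\to\infty}\frac{\log \operatorname{Cov}_n(\epsilon,\delta)}n=\sup_Q\lim_{\epsilon\to0}\limsup_{n\to\infty}\frac{\log \operatorname{Cov}^Q_n(\epsilon,\delta)}n=\Delta(K),$$
and the same holds with $\liminf$.

In particular $sh_\mu(\alpha,p)=\sum_i\gamma_i\max_{p(t)\le1}\lambda_i(t)$ for every ergodic measure. This answers Question 7.1 of [DQ].

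For bounded $E\subset\mathbb R^k$ write $Q^E=\bigvee_{t\in E\cap\mathbb Z^k}\alpha^{-t}Q$. Put $\rho_Q(x)=d(x,M\setminus Q(x))$, and call $Q$ *thin* if $\int(\log^+(1/\rho_Q))^k\,d\mu<\infty$. Thin partitions of arbitrarily small diameter always exist (§3).

**Theorem B.** Let $A=\mathbb Z^k$, let $K$ be a convex body, and let $Q$ be a finite partition. Put $X_n(x)=-\frac1n\log\mu(Q^{nK}(x))$.

1. If $Q$ is thin, then $\limsup X_n\le\Delta(K)$ a.e. If $Q$ is generating, then $\liminf X_n\ge\Delta(K)$ a.e. Thus $X_n\to\Delta(K)$ a.e. for every thin generator.

2. If $k\ge2$ and the action is essentially free, then $\limsup X_n=\infty$ a.e. for a residual set of two-set partitions, and hence for all their refinements.

Take $K=\{p\le1\}\cap\overline{\mathcal C}$, where $\mathcal C$ is an open convex cone. Approximating $K$ from inside shows that it makes no difference whether $\partial\mathcal C$ is included. So the formula proposed in Question 7.3 of [DQ] holds for thin generators and fails for general partitions.

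To state the last result, identify functionals with vectors and put
$$\Sigma=\{\lambda_i/|\lambda_i|:\lambda_i\neq0\},\qquad c_\chi=\sum_{\lambda_i\in\mathbb R_{>0}\chi}\gamma_i|\lambda_i|,\qquad \bar\chi(K)=\max_K\chi .$$
Then $\Delta(K)=\sum_{\chi\in\Sigma}c_\chi\bar\chi(K)$. The normalized slow entropy $sh_\mu(\alpha)$ is the infimum of $sh_\mu(\alpha,p)$ over norms whose unit ball has volume $1$ [KKR].

**Corollary C.** Let $k\ge2$. If the unit vectors $\chi$ with $c_\chi+c_{-\chi}>0$ do not span $\mathbb R^k$, then $sh_\mu(\alpha)=0$. Otherwise, let $\Pi$ be the origin-symmetric polytope with these facet normals and with facet areas $(c_\chi+c_{-\chi})/2$. Then
$$sh_\mu(\alpha)=k\operatorname{vol}(\Pi)^{1-1/k}.$$
The infimum is attained by exactly one norm, whose unit ball is a dilate of $\Pi$.

### Method

While two orbits are close, the logarithm of their distance is almost a convex function of $t$, with the $\lambda_i$ as slopes. It follows that the information gained by observing an orbit over $nK$ depends only on the numbers $\bar\chi(K)$ (§4). Zero exponents cause no difficulty here.

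Conditioning on a coarse Lyapunov foliation then shows that raising one number $\bar\chi(K)$ raises the information at rate at least $c_\chi$ (§§5–6). Growing a point to $K$ gives the lower bound. Growing $K$ further, until it carries the same information as a long segment, gives the upper bound, because the information of a segment is known from rank one. No local product structure of $\mu$ is needed.

## 2. Results used

Suppose $A=\mathbb R^k$. All elements outside a countable union of hyperplanes are ergodic [PS]. After a linear change of coordinates we may therefore assume that $\mathbb Z^k$ acts ergodically. Sections 2–6 concern only the $\mathbb Z^k$-action.

The statements do not depend on the Riemannian metric. We embed $M$ in some $\mathbb R^N$, use the induced Riemannian metric, and let $d$ be the Euclidean distance.

We use standard entropy theory of measurable partitions. We also use the pointwise ergodic theorem for bounded functions along the dilates of a convex body. From smooth ergodic theory we need three facts.

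**(F1) Higher rank Oseledets theorem** [BRW, Theorem 2.4 and §2.5]. Write $v=\sum v_i$ for the Oseledets decomposition of $v\in T_xM$. For a.e. $x$,
$$\omega(x,R):=\sup_{t\in\mathbb Z^k,\ |t|\le R}\ \sup_{v\ne0}\Big|\log|D_x\alpha^tv|-\max_i\big(\lambda_i(t)+\log|v_i|\big)\Big|=o(R).$$

**(F2) Local entropy in rank one** ([BK], [BR, Theorem 3.4]). Let $g$ be a $C^{1+\beta}$ diffeomorphism preserving $\mu$, not necessarily ergodically. Put $B(x,m,\epsilon)=\{y:d(g^jx,g^jy)\le\epsilon,\ 0\le j\le m\}$. Almost everywhere,
$$\lim_{\epsilon\to0}\liminf_m\frac{-\log\mu(B(x,m,\epsilon))}m=\lim_{r\to0}\limsup_m\frac{-\log\mu(B(x,m,e^{-rm}))}m,$$
and this function has integral $h_\mu(g)$.

The assumption $\dim M\ge2$ in [BR] is removed by taking a product with a circle carrying the identity map and a point mass. For $g=\alpha^q$, the function above is invariant under every $\alpha^t$, since $\alpha^t$ is bi-Lipschitz, preserves $\mu$ and commutes with $g$. It therefore equals $h_\mu(g)$ a.e.

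**(F3) Coarse Lyapunov entropy** ([BRW, Theorems 7.7 and 13.1, Corollary 13.2]; see also [B, Theorem 8.8] and the discussion around it). Let $\chi\in\Sigma$ and $q\in\mathbb Z^k$ satisfy $\chi(q)>0$. There is a measurable partition $\xi$, subordinate to the coarse Lyapunov foliation of $\chi$, such that $\alpha^{-q}\xi$ refines $\xi$ and
$$H_\mu(\alpha^{-q}\xi\mid\xi)=c_\chi\,\chi(q).$$
Moreover, for all $q\in\mathbb Z^k$,
$$h_\mu(\alpha^q)=\sum_{\chi(q)>0}c_\chi\,\chi(q).\tag{2.1}$$
The only consequence of subordination that we use is this: for a.e. $x$, all $y\in\xi(x)$, and all $s\in\mathbb Z^k$ with $\chi(s)<0$,
$$\limsup_{j\to\infty}\tfrac1j\log d(\alpha^{js}x,\alpha^{js}y)<0.\tag{2.2}$$

Since $h_\mu(\alpha^q)=h_\mu(\alpha^{-q})$, formula (2.1) gives $\sum c_\chi\chi=0$. Hence $\Delta$ is translation invariant.

## 3. Information estimates

Write $I(\mathcal A\mid\zeta)(x)=-\log\mu_x^\zeta(\mathcal A(x))$, where $\mu^\zeta_x$ are the conditional measures of $\zeta$. Write $I(\mathcal A)$ when $\zeta$ is trivial. For sequences of functions and of partitions, we use the notation
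$$Y_n\lesssim Z_n\iff\limsup_n\frac{Y_n-Z_n}n\le0\ \text{ a.e.},\qquad \mathcal A_n\prec\zeta_n\iff I(\mathcal A_n\mid\zeta_n)\lesssim0 .$$

The next lemma is the standard likelihood ratio argument, as in [AC].

**Lemma 1.** For each $n$, let $\mathcal A_n=\bigvee_j\mathcal A_{n,j}$ be a finite join of countable partitions. Let $\zeta_n$ be a measurable partition refining each of the measurable partitions $\zeta_{n,j}$. Then
$$I(\mathcal A_n\mid\zeta_n)\lesssim\sum_jI(\mathcal A_{n,j}\mid\zeta_{n,j}).$$

*Proof.* Let $Y_n$ be the left side minus the right side. The conditional expectation of $e^{Y_n}$ given $\zeta_n$ is at most
$$\sum_{(A_j)\in\prod_j\mathcal A_{n,j}}\ \prod_j\mu_x^{\zeta_{n,j}}(A_j)=1.$$
Thus $\mu\{Y_n>2\log n\}\le n^{-2}$, and Borel–Cantelli applies. ∎

Together with the chain rule, this gives
$$I(\mathcal A_n\mid\zeta_n)\lesssim I(\mathcal B_n\mid\zeta_n)+I(\mathcal A_n\mid\mathcal B_n).\tag{3.1}$$
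In particular $\prec$ is transitive, and $\mathcal A_n\prec\mathcal B_n$ implies $I(\mathcal A_n\mid\zeta_n)\lesssim I(\mathcal B_n\mid\zeta_n)$.

**Dyadic partitions.** Let $\mathcal D_l$ be the partition of $M$ by the half-open cubes of the grid $w+2^{-l}\mathbb Z^N$. Let $U_l$ be the set of points of $M$ at distance at most $4^{-l}$ from the grid hyperplanes. The average of $\mu(U_l)$ over $w\in[0,1]^N$ is at most $2N2^{-l}$. We can therefore fix $w$ such that
$$\sum_l2^{l/2}\mu(U_l)<\infty.$$
The partitions $\mathcal D_l$ are then thin and increase to the partition into points. Also $\log\#\mathcal D_l=O(l)$.

Call an integer sequence $l_n$ *admissible* if $l_n/\log n\to\infty$ and $l_n/n\to0$. Put
$$B_E(x,\epsilon)=\{y:d(\alpha^tx,\alpha^ty)\le\epsilon\text{ for all }t\in E\cap\mathbb Z^k\}.$$
If $l_n$ is admissible, Borel–Cantelli shows that, for a.e. $x$ and large $n$, no point $\alpha^tx$ with $|t|\le n^2$ lies in $U_{l_n}$. Thus, for a.e. $x$, every bounded $E$, and all large $n$,
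$$B_{nE}(x,4^{-l_n})\subset\mathcal D_{l_n}^{nE}(x)\subset B_{nE}(x,\sqrt N\,2^{-l_n}).\tag{3.2}$$

A *rational segment* is a set $J=[0,aq]$, where $a>0$ and $q\in\mathbb Z^k$ is primitive. A *star* is a nonempty finite union of rational segments.

**Lemma 2.** Let $J=[0,aq]$ be a rational segment and $g=\alpha^q$. Let $l_n$ be admissible, and let $Q$ be a countable partition of finite entropy. Then:

(a) $\frac1nI(\mathcal D_{l_n}^{nJ})\to a\,h_\mu(g)$ a.e.

(b) $Q^{nJ}\prec\mathcal D_{l_n}^{nJ}$.

(c) $\frac1nI(\mathcal D_{l_n}^{nJ}\mid Q^{nJ})$ converges a.e. to a function $e_{J,Q}\ge0$ with integral $a(h_\mu(g)-h_\mu(g,Q))$.

*Proof.* Part (a) follows from (3.2) and (F2).

For each fixed $l$, Lemma 1 gives
$$I(Q^{nJ}\mid\mathcal D_{l_n}^{nJ})\lesssim\sum_{0\le j\le an}I(Q\mid\mathcal D_l)\circ g^j.$$
By Birkhoff's theorem, the upper limit of the left side divided by $n$ has integral at most $aH_\mu(Q\mid\mathcal D_l)$. This tends to $0$ as $l\to\infty$, which proves (b).

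Finally,
$$I(\mathcal D_{l_n}^{nJ}\mid Q^{nJ})=I(\mathcal D_{l_n}^{nJ})+I(Q^{nJ}\mid\mathcal D_{l_n}^{nJ})-I(Q^{nJ}).$$
So (c) follows from (a), (b) and the Shannon–McMillan–Breiman theorem for $g$. ∎

**Choice of scale.** A *scale* is an integer sequence $\sigma_n$ such that $n^{3/4}\le\sigma_n=o(n)$ and
$$\omega(x,Rn)=o(\sigma_n^3/n^2)\quad\text{for a.e. }x\text{ and every }R.\tag{3.3}$$

Scales exist. By (F1), choose $n_1<n_2<\cdots$ with
$$\mu\Big\{x:\sup_{n\ge n_j}\omega(x,jn)/n>j^{-4}\Big\}<2^{-j},$$
and put $\sigma_n=\lceil\max(n/j,n^{3/4})\rceil$ for $n_j\le n<n_{j+1}$. Borel–Cantelli gives (3.3). Any larger integer sequence that is $o(n)$ is again a scale.

Fix a scale, and define
$$\mathcal P_n[E]=\mathcal D_{\sigma_n}^{nE},\qquad I_n(E)=I(\mathcal P_n[E]).$$

## 4. A star determines its Lyapunov hull

**Proposition 3.** Let $T$ be a star and $K$ a compact convex set. If $\bar\chi(K)\le\bar\chi(T)$ for all $\chi\in\Sigma$, then $\mathcal P_n[K]\prec\mathcal P_n[T]$.

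*Proof.* Replacing $K$ by $\operatorname{conv}(K\cup T)$, we may assume $T\subset K$. Write $\sigma=\sigma_n$. We will show that, for a.e. $x$ and all large $n$,
$$B_{nT}(x,e^{-4\sigma})\subset B_{nK}(x,e^{-3\sigma}).\tag{4.1}$$

This suffices. Indeed $2^6>e^4$ and $e^3>4$, so (3.2) and (4.1) give $\mathcal D_{6\sigma}^{nT}(x)\subset\mathcal P_n[K](x)$ for large $n$. Hence $\mathcal P_n[K]\prec\mathcal D_{6\sigma}^{nT}$. For each segment $J$ of $T$, the partition $\mathcal D_{6\sigma}^{nJ}$ refines $\mathcal P_n[J]$, and by Lemma 2(a) the two have the same information rate. Thus $\mathcal D_{6\sigma}^{nJ}\prec\mathcal P_n[J]$. Lemma 1 now gives $\mathcal D_{6\sigma}^{nT}\prec\mathcal P_n[T]$.

To prove (4.1), let $y\ne x$ belong to its left side. For $t\in\mathbb R^k$ put
$$u(t)=\log d(\alpha^{\lfloor t\rfloor}x,\alpha^{\lfloor t\rfloor}y),$$
where the integer part is taken coordinatewise. All constants and thresholds for $n$ below are independent of $y$. The generators are bi-Lipschitz, and each point of $nT$ is at bounded distance from $nT\cap\mathbb Z^k$. Hence
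$$|u(t)-u(s)|\le C(|t-s|+1),\qquad u\le-4\sigma+C\ \text{ on }nT.\tag{4.2}$$

*Step 1: the local form of $u$.* We claim that there are $c>0$ and $e_n=e_n(x)=o(\sigma^3/n^2)$ with the following property for large $n$. If $s\in nK$ and $u(s)\le-2\sigma$, then there is a function $\phi_s(t)=\max_i(\lambda_i(t)+b_i)$, with $b_i\in[-\infty,\infty)$, such that
$$|u(t)-\phi_s(t)|\le e_n\qquad\text{whenever }|t-s|\le c\sigma.\tag{4.3}$$

By the chain rule, the $C^{1+\beta}$ norm of $\alpha^\tau$ grows at most exponentially in $|\tau|$. So there is $\Lambda>0$ such that, for $\tau\in\mathbb Z^k$ and $w\in T_zM$ with $|w|\le1$,
$$|\alpha^\tau(\exp_zw)-\alpha^\tau z-D_z\alpha^\tau w|\le e^{\Lambda(|\tau|+1)}|w|^{1+\beta},\qquad|D_z\alpha^\tau w|\ge e^{-\Lambda|\tau|}|w|.$$
Take $z=\alpha^{\lfloor s\rfloor}x$, and write $\alpha^{\lfloor s\rfloor}y=\exp_zw$ with $|w|\le2e^{-2\sigma}$. Put $c=\beta/(2\Lambda)$. For $|\tau|\le c\sigma+\sqrt k$, the ratio of the error term to the linear term is $O(e^{-\beta\sigma})$. With $v=(D_x\alpha^{\lfloor s\rfloor})^{-1}w$, we get
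$$\big|u(t)-\log|D_x\alpha^{\lfloor t\rfloor}v|\big|\le1\qquad\text{for }|t-s|\le c\sigma.$$
Thus (4.3) holds with $b_i=\log|v_i|$ and $e_n=\omega(x,Rn)+C'$, for suitable constants $R$ and $C'$. By (3.3) and $\sigma\ge n^{3/4}$, we have $e_n=o(\sigma^3/n^2)$.

*Step 2: a maximum principle.* We show by induction on $j=0,\dots,n$ that $u\le-3\sigma$ on $jK$. The case $j=0$ follows from (4.2).

Suppose the bound holds on $(j-1)K$. By (4.2), $u\le-2\sigma$ on $jK$, so (4.3) is available at every point of $jK$.

Let $s\in jK$, and let $i$ attain the maximum defining $\phi_s(s)$. By hypothesis there is $t\in jT$ with $\lambda_i(t)\ge\lambda_i(s)$. This also holds, trivially, if $\lambda_i=0$. Divide $[s,t]\subset jK$ into $p=\lceil n\operatorname{diam}(K)/(c\sigma)\rceil$ equal steps, with division points $s=s_0,\dots,s_p=t$. By (4.3) at $s_0$,
$$u(s_1)-u(s_0)\ge\lambda_i(s_1-s_0)-2e_n\ge-2e_n.$$
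By (4.3) at $s_m$ and convexity of $\phi_{s_m}$,
$$u(s_{m+1})-2u(s_m)+u(s_{m-1})\ge-4e_n\qquad(0<m<p).$$
Hence $u(s_{m+1})-u(s_m)\ge-(4m+2)e_n$. Summing over $m$ and using $p=O(n/\sigma)$, we obtain
$$u(s)\le u(t)+2p^2e_n\le-4\sigma+C+o(\sigma)\le-3\sigma.$$
The threshold for $n$ does not depend on $j$ or $s$. This completes the induction and proves (4.1). ∎

## 5. Information along a coarse Lyapunov foliation

Fix $\chi\in\Sigma$ and a primitive $q\in\mathbb Z^k$ with $\chi(q)>0$. Put $g=\alpha^q$, and take $\xi$ from (F3). Let $\hat h$ be the limit of the Birkhoff averages of $I(g^{-1}\xi\mid\xi)$ under $g$. Define
$$\tilde c_\chi(x)=\hat h(x)/\chi(q),\qquad\text{so that}\quad\int\tilde c_\chi\,d\mu=c_\chi .$$

**Proposition 4.** For every convex body $K$ with $0\in\operatorname{int}K$,
$$\tfrac1nI(\mathcal P_n[K]\mid\xi)\to\tilde c_\chi\,\bar\chi(K)\quad\text{a.e.}$$

*Proof. Step 1: if $J=[0,as]$ is a rational segment with $\chi(s)<0$, then $\mathcal P_n[J]\prec\xi$.*

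Fix a typical $x$, and put $\nu=\mu^\xi_x$ and $f=\alpha^s$. By (2.2), $\nu$ is carried by the union of the closed sets
$$Z_b=\{y:d(f^jx,f^jy)\le be^{-j/b}\text{ for all }j\ge0\},\qquad b\in\mathbb N.$$
For $y,y'\in Z_b$ and $j\ge0$,
$$d(f^jy,f^jy')\le\min\{2be^{-j/b},\ \operatorname{Lip}(f)^j\,d(y,y')\}.$$
Use the first bound for $j\ge2b\sigma_n$ and the second for smaller $j$. We find an integer $C=C(b)$ such that, for large $n$, all these distances are at most $4^{-\sigma_n}$ whenever $y'\in\mathcal D_{C\sigma_n}(y)$. By (3.2), for $\nu$-a.e. $y\in Z_b$ and large $n$,
$$Z_b\cap\mathcal D_{C\sigma_n}(y)\subset\mathcal P_n[J](y).$$
The points $y\in Z_b$ for which the left side has $\nu$-measure less than $n^{-2}/\#\mathcal D_{C\sigma_n}$ form a set of $\nu$-measure at most $n^{-2}$. By Borel–Cantelli, $-\log\nu(\mathcal P_n[J](y))=O(\sigma_n)=o(n)$ for $\nu$-a.e. $y\in Z_b$.

*Step 2: if $J=[0,aq]$, then $\frac1nI(\mathcal P_n[J]\mid\xi)\to a\hat h$ a.e.*

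First, $\xi_\infty=\bigvee_{p\ge0}g^{-p}\xi$ is the partition into points. Indeed, $\xi_\infty$ is $g$-invariant, so the measure $\int\mu_x^{\xi_\infty}\times\mu_x^{\xi_\infty}\,d\mu(x)$ is $(g\times g)$-invariant. By (2.2), almost every pair for this measure is asymptotic under $g^{-1}$. Poincaré recurrence forces the measure to live on the diagonal.

Next, within each atom of $\xi$, number the atoms of $g^{-1}\xi$ measurably in order of decreasing conditional measure. The resulting index $\iota(x)\in\mathbb N$ satisfies $\log\iota\le I(g^{-1}\xi\mid\xi)$. The partition $Q$ into level sets of $\iota$ therefore has
$$H_\mu(Q)\le\int\log(\pi^2\iota^2/6)\,d\mu<\infty,\qquad g^{-1}\xi=\xi\vee Q.$$
Put $Q_m=\bigvee_{j=0}^mg^{-j}Q$. Then
$$\xi\vee Q_m=g^{-(m+1)}\xi,\qquad I(Q_m\mid\xi)=\sum_{j=0}^mI(g^{-1}\xi\mid\xi)\circ g^j.$$
Take $m=\lfloor an\rfloor$, so that $Q_m=Q^{nJ}$. Lemma 2(b) and (3.1) give $an\hat h\lesssim I(\mathcal P_n[J]\mid\xi)$.

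For the opposite inequality, fix $l$ and $p$. By (3.1), the chain rule and Lemma 1,
$$\begin{aligned}I(\mathcal P_n[J]\mid\xi)&\lesssim I(Q_{m+p}\mid\xi)+I(\mathcal D_l^{nJ}\mid g^{-(m+p+1)}\xi)+I(\mathcal P_n[J]\mid\mathcal D_l^{nJ})\\&\lesssim an\hat h+\sum_{j=0}^mI(\mathcal D_l\mid g^{-p}\xi)\circ g^j+n\,e_{J,\mathcal D_l}.\end{aligned}$$
After division by $n$, the sum of the last two terms converges to a nonnegative function with integral
$$a\big(H_\mu(\mathcal D_l\mid g^{-p}\xi)+h_\mu(g)-h_\mu(g,\mathcal D_l)\big).$$
This is arbitrarily small if we choose first $l$ and then $p$ large.

*Step 3: general $K$.* Put $a=\bar\chi(K)/\chi(q)$ and $J=[0,aq]$. For each $\psi\in\Sigma\setminus\{\chi\}$, the open cone $\{\chi<0<\psi\}$ is nonempty, since it contains $\psi-\chi$. We can therefore choose a star $S$, with all its nonzero endpoints in $\{\chi<0\}$, such that
$$\bar\psi(S)\ge\bar\psi(K\cup J)\quad\text{for all }\psi\in\Sigma\setminus\{\chi\}.$$
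By Step 1 and Lemma 1, $\mathcal P_n[S]\prec\xi$. Proposition 3 gives $\mathcal P_n[K]\prec\mathcal P_n[S]\vee\mathcal P_n[J]$. By Step 2,
$$I(\mathcal P_n[K]\mid\xi)\lesssim I(\mathcal P_n[J]\mid\xi)\lesssim an\hat h.$$

Conversely, let $0<a'<a$ and $J'=[0,a'q]$. Choose a rational point $t\in K$ with $\chi(t)\ge a'\chi(q)$. Proposition 3, applied to the star $S\cup[0,t]$, gives $\mathcal P_n[J']\prec\mathcal P_n[S]\vee\mathcal P_n[K]$. Thus
$$a'n\hat h\lesssim I(\mathcal P_n[J']\mid\xi)\lesssim I(\mathcal P_n[K]\mid\xi).$$
Let $a'\uparrow a$, and note that $a\hat h=\tilde c_\chi\bar\chi(K)$. ∎

## 6. The information of a convex body

**Proposition 5.** For every scale and every convex body $K$ with $0\in\operatorname{int}K$, we have $\frac1nI_n(K)\to\Delta(K)$ a.e.

*Proof.* Let $\mathbb B$ be the closed Euclidean unit ball of $\mathbb R^k$. Put $\tilde\Delta(K)=\sum_\chi\tilde c_\chi\bar\chi(K)$. This is a function on $M$ with integral $\Delta(K)$.

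*Step 1: one exponent.* Let $K\subset K'$ be convex bodies with $0\in\operatorname{int}K$. Fix $\chi\in\Sigma$, with its partition $\xi$. By Lemma 1 and the chain rule,
$$\begin{aligned}I_n(K')-I_n(K)&=I(\mathcal P_n[K']\mid\mathcal P_n[K])\\&\gtrsim I(\mathcal P_n[K']\mid\mathcal P_n[K]\vee\xi)=I(\mathcal P_n[K']\mid\xi)-I(\mathcal P_n[K]\mid\xi).\end{aligned}$$
So Proposition 4 gives
$$I_n(K')-I_n(K)\gtrsim n\,\tilde c_\chi\big(\bar\chi(K')-\bar\chi(K)\big).\tag{6.1}$$

*Step 2: all exponents.* We claim that, for compact convex sets $0\in K\subset K'$ and $\rho>0$,
$$I_n(K'+\rho\mathbb B)-I_n(K+\rho\mathbb B)\gtrsim n\big(\tilde\Delta(K')-\tilde\Delta(K)\big).\tag{6.2}$$
It suffices to join $K+\rho\mathbb B$ to $K'+\rho\mathbb B$ by a finite increasing chain of convex bodies in which each step changes at most one of the numbers $\bar\chi$. Summing (6.1) along the chain then gives (6.2).

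Choose $\kappa>0$ such that $\langle\chi,\psi\rangle\le1-\kappa$ for distinct $\chi,\psi\in\Sigma$. The bodies
$$K_s=(1-s)K+sK'+\rho\mathbb B,\qquad0\le s\le1,$$
increase with $s$. Divide $[0,1]$ into finitely many intervals $[s,s']$ such that $\bar\chi(K_{s'})-\bar\chi(K_s)\le\rho\kappa$ for all $\chi\in\Sigma$.

For such an interval, let $z_\chi$ maximize $\chi$ on $(1-s')K+s'K'$, and put $p_\chi=z_\chi+\rho\chi\in K_{s'}$. Then
$$\chi(p_\chi)=\bar\chi(K_{s'}),\qquad\psi(p_\chi)\le\bar\psi(K_{s'})-\rho\kappa\le\bar\psi(K_s)\quad(\psi\ne\chi).$$
Add the points $p_\chi$ to $K_s$ one at a time, taking convex hulls, and finally pass to $K_{s'}$. This gives the required chain.

*Step 3: comparison with a segment.* Choose a primitive $q\in\mathbb Z^k$ with $\chi(q)\ne0$ for all $\chi\in\Sigma$. Put $L=[-q,q]$ and $h=h_\mu(\alpha^q)$. Choose $b>0$ with $b|\chi(q)|\ge1$ for all $\chi\in\Sigma$.

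Suppose $K'$ is compact and convex, with $\bar\chi(K')=R|\chi(q)|$ for all $\chi\in\Sigma$ and some $R>0$. Proposition 3 and Lemmas 1 and 2(a) give
$$I_n(K'+\rho\mathbb B)\lesssim I_n((R+b\rho)L)\lesssim2(R+b\rho)hn.\tag{6.3}$$
Apply (6.2) to $\{0\}\subset L$ and (6.3) to $K'=L$, and let $\rho\to0$. We get $\tilde\Delta(L)\le2h$ a.e. By (2.1), its integral is $\Delta(L)=2h$. Hence $\tilde\Delta(L)=2h$ a.e.

Now let $K\ni0$ be any compact convex set. Choose $R>0$ with $\bar\chi(K)\le R|\chi(q)|$ for all $\chi\in\Sigma$, and put $K'=\operatorname{conv}(K\cup RL)$. Then (6.3) applies to $K'$, and $\tilde\Delta(K')=2Rh$ a.e. Using (6.2) for both $\{0\}\subset K$ and $K\subset K'$, we obtain
$$n\tilde\Delta(K)\lesssim I_n(K+\rho\mathbb B)\lesssim n\big(\tilde\Delta(K)+2b\rho h\big).$$
If $0\in\operatorname{int}K$ and $0<\theta<1$, then $\theta K+\rho\mathbb B\subset K\subset K+\rho\mathbb B$ for small $\rho$. Letting $\rho\to0$ and $\theta\to1$ shows that $\frac1nI_n(K)\to\tilde\Delta(K)$ a.e.

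*Step 4: the limit is constant.* Let $t\in\mathbb Z^k$ and $\theta>1$. For large $n$ we have $nK+t\subset n\theta K$, so $I_n(K)\circ\alpha^t\le I_n(\theta K)$. Hence $\tilde\Delta(K)\circ\alpha^t\le\tilde\Delta(K)$ a.e., for every $t$. Thus $\tilde\Delta(K)$ is invariant. By ergodicity it equals its integral $\Delta(K)$. ∎

## 7. Proof of Theorem A

Now $A$ is $\mathbb Z^k$ or $\mathbb R^k$, and $K$ is any convex body. Write $\Delta=\Delta(K)$.

### 7.1. Upper bounds

Fix $v_0\in K$ and $\rho>0$, and put $K'=K-v_0+2\rho\mathbb B$. By Proposition 5, there are $n_0$ and a set $G$ of positive measure on which $I_n(K')\le n(\Delta(K')+\rho)$ for all $n\ge n_0$.

By the ergodic theorem, for a.e. $x$ and all large $n$ there is $v\in\mathbb Z^k$ with $|v-nv_0|\le\rho n$ and $\alpha^vx\in G$. Then $nK'+v\supset n(K+\rho\mathbb B)$, so $I_n(K+\rho\mathbb B)(x)\le I_n(K')(\alpha^vx)$. By translation invariance of $\Delta(\cdot)$,
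$$I_n(K+\rho\mathbb B)\lesssim n(\Delta+C_0\rho),\qquad C_0=1+2\textstyle\sum_\chi c_\chi.\tag{7.1}$$
Put $\mathcal A_n=\mathcal P_n[K+\rho\mathbb B]$. For large $n$, the set $n(K+\rho\mathbb B)$ contains $\lfloor t\rfloor$ for every $t\in F_n$. Hence
$$\mathcal A_n(x)\subset B_n(x,C_12^{-\sigma_n}),\tag{7.2}$$
where $C_1$ does not depend on $\rho$ or the scale. Letting $\rho\to0$, we conclude that for every scale
$$-\log\mu(B_n(x,C_12^{-\sigma_n}))\lesssim n\Delta.\tag{7.3}$$

**Bowen balls.** Suppose the second limit in part 1 exceeds $\Delta+\eta$ on a set $Y$ of positive measure, for some $\eta>0$. By monotonicity in $r$, we can choose $m_1<m_2<\cdots$ with the following property. Outside a subset of measure $2^{-j}$, each $x\in Y$ satisfies
$$\mu(B_n(x,e^{-n/j}))<e^{-n(\Delta+\eta)}\quad\text{for some }n\in[m_j,m_{j+1}).$$
Enlarge the scale so that $C_12^{-\sigma_n}\le e^{-n/j}$ for $m_j\le n<m_{j+1}$. This is compatible with $\sigma_n=o(n)$. Borel–Cantelli now contradicts (7.3). So the second limit in part 1 is at most $\Delta$.

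**Hamming balls.** Given $Q$ and $\epsilon$, choose compact subsets of the atoms of $Q$ whose union $Z$ has measure greater than $1-\epsilon/2$. Sufficiently close points of $Z$ lie in the same atom.

Let $G_m$ be the set of $y$ such that $|\{t\in F_n:\alpha^ty\notin Z\}|\le\frac\epsilon2|F_n|$ for all $n\ge m$. The union of the $G_m$ has full measure. By (7.2), for $x\in G_m$ and large $n$,
$$G_m\cap\mathcal A_n(x)\subset B_n^Q(x,\epsilon).$$
The set of $x\in G_m$ with $\mu(G_m\cap\mathcal A_n(x))<n^{-2}\mu(\mathcal A_n(x))$ has measure at most $n^{-2}$. Borel–Cantelli and (7.1), with $\rho\to0$, give the upper bound in part 2.

### 7.2. Lower bounds

**Lemma 6.** Let $Q_l$ be finite partitions increasing to the partition into points (mod $0$), and let $\eta>0$. There are $l$ and $\epsilon>0$ such that
$$-\log\mu(B_n^{Q_l}(x,\epsilon))\gtrsim n(\Delta-5\eta).$$

*Proof.* Fix $v_0\in\operatorname{int}K$. Choose finitely many nonzero rational points $t_j\in\operatorname{int}(K-v_0)$ whose convex hull $K_0$ has $0$ in its interior and satisfies $\Delta(K_0)>\Delta-\eta$. Put $J_j=[0,t_j]$, $T=\bigcup_jJ_j$ and $T_n=nT\cap\mathbb Z^k$. Then $\#T_n\le Cn$. Choose $\rho>0$ with $v_0+\rho\mathbb B+T\subset K$.

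*Names along the star.* By Lemma 2(c), some $Q=Q_l$ satisfies $\int\sum_je_{J_j,Q}\,d\mu<\eta$. Propositions 5 and 3, the chain rule and Lemma 1 give
$$n\Delta(K_0)\lesssim I_n(T)\lesssim I(Q^{nT})+n\sum_je_{J_j,Q}.$$
So there are $n_0$ and a set $G_0$ of positive measure such that
$$\mu(Q^{nT}(z))\le e^{-n(\Delta-2\eta)}\qquad(z\in G_0,\ n\ge n_0).$$

*Allowing errors along the star.* We use the counting argument of [BK]. Since $\#T_n\le Cn$, there is $\theta>0$ such that, for large $n$, at most $e^{\eta n}$ names on $T_n$ differ from a given name in at most $\theta n$ places. Let $V_n(z)$ be the set of points whose $Q$-name on $T_n$ differs from that of $z$ in at most $\theta n$ places.

Call an atom of $Q^{nT}$ *heavy* if its measure exceeds $e^{-n(\Delta-4\eta)}$. There are at most $e^{n(\Delta-4\eta)}$ heavy atoms. So the set of $z\in G_0$ for which $V_n(z)$ contains a heavy atom has measure at most
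$$e^{n(\Delta-4\eta)}\,e^{\eta n}\,e^{-n(\Delta-2\eta)}=e^{-\eta n}.$$
By Borel–Cantelli, there are $n_1$ and a set $G\subset G_0$ of positive measure such that
$$\mu(V_n(z))\le e^{-n(\Delta-5\eta)}\qquad(z\in G,\ n\ge n_1).\tag{7.4}$$

*Averaging over translates of the star.* Put
$$W_n=\{v\in n(v_0+\rho\mathbb B)\cap A:\alpha^vx\in G\}.$$
For a.e. $x$ and large $n$, the ergodic theorem gives $|W_n|\ge\kappa|F_n|$, with $\kappa>0$ independent of $x$. Set $\epsilon=\theta\kappa/(2C)$. Since $W_n+T_n\subset F_n$, every $y\in B_n^Q(x,\epsilon)$ satisfies
$$\int_{W_n}\#\{t\in T_n:Q(\alpha^{v+t}x)\ne Q(\alpha^{v+t}y)\}\,dv\le Cn\,\epsilon|F_n|\le\tfrac12\theta n|W_n|.$$
Thus $\alpha^vy\in V_n(\alpha^vx)$ for at least half of the $v\in W_n$. Fubini's theorem, invariance of $\mu$ and (7.4) give
$$\mu(B_n^Q(x,\epsilon))\le\frac2{|W_n|}\int_{W_n}\mu(V_n(\alpha^vx))\,dv\le2e^{-n(\Delta-5\eta)}.\qquad∎$$

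Taking $Q_l=\mathcal D_l$ gives the lower bound in part 2.

If $Q$ is generating, countably many of its translates generate the $\sigma$-algebra. Take $Q_l$ to be the join of the first $l$ of them. Since $(F_n)$ is a Følner sequence, $d_n^{Q_l}\le l\,d_n^Q+o(1)$ uniformly. Hence $B_n^Q(x,\epsilon/(2l))\subset B_n^{Q_l}(x,\epsilon)$ for large $n$. This completes part 2.

For part 1, take $Q=\mathcal D_l$ and $\epsilon$ from Lemma 6. Choose $\epsilon'>0$ with $\mu\{\rho_Q\le\epsilon'\}<\epsilon$. By the ergodic theorem, $B_n(x,\epsilon')\subset B_n^Q(x,\epsilon)$ for a.e. $x$ and large $n$. Since $\eta$ is arbitrary, the first limit in part 1 is at least $\Delta$. It is at most the second limit, which is at most $\Delta$ by §7.1. This proves part 1.

### 7.3. Covering numbers

The argument is the same for both distances. Let $\eta>0$.

For the upper bound, fix $\epsilon$ (and $Q$). By §7.1, for large $n$ there is a set of measure at least $1-\delta$ at whose points the $\epsilon/2$-balls have measure at least $e^{-n(\Delta+\eta)}$. A maximal subset with mutual distances greater than $\epsilon$ has at most $e^{n(\Delta+\eta)}$ points. The $\epsilon$-balls about these points cover the set.

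For the lower bound, §7.2 provides $\epsilon$ (and $Q$) with the following property. For large $n$, there is a set $G$ of measure at least $(1+\delta)/2$ at whose points the $2\epsilon$-balls have measure at most $e^{-n(\Delta-\eta)}$. Every $\epsilon$-ball meeting $G$ lies in such a ball. So covering measure $1-\delta$ requires at least $\frac{1-\delta}2e^{n(\Delta-\eta)}$ balls of radius $\epsilon$. This proves part 3, and Theorem A. ∎

## 8. Proofs of Theorem B and Corollary C

**Proof of Theorem B(1).** Let $Q$ be thin. For each $r>0$,
$$\sum_{t\in\mathbb Z^k}\mu\{\rho_Q\le e^{-r|t|}\}<\infty.$$
Hence, for a.e. $x$, the numbers $\rho_Q(\alpha^tx)$ are all positive and $\log^+(1/\rho_Q(\alpha^tx))=o(|t|)$. For every $r>0$ and large $n$, it follows that $B_n(x,e^{-rn})\subset Q^{nK}(x)$. Theorem A(1) gives the upper bound.

If $Q$ is generating, the lower bound follows from Theorem A(2), because $Q^{nK}(x)\subset B_n^Q(x,\epsilon)$ for every $\epsilon$. ∎

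**Proof of Theorem B(2).** Measurable sets modulo null sets form a complete metric space under $\mu(E\triangle E')$. Let $b_n(E)$ be the $\mu\times\mu$-measure of the set of pairs having the same $\{E,E^c\}$-name on $F_n$. It is the sum of the squared measures of the atoms of $\{E,E^c\}^{nK}$, and it is continuous in $E$. Thus the sets
$$O_m=\{E:b_n(E)<e^{-mn}\text{ for some }n\ge m\}$$
are open. Every atom has measure at most $b_n(E)^{1/2}$, so $\limsup X_n=\infty$ whenever $E\in\bigcap_mO_m$. It remains to show that each $O_m$ is dense.

Fix $E$ and $0<\theta<1/2$. Since $k\ge2$, there is $n\ge m$ with $(1-\theta)^{|F_n|}<e^{-mn}/4$. Let $Z$ be a random union of atoms of $\mathcal D_l$, each included independently with probability $\theta$. Then $\mathbb E\,\mu(Z)=\theta$.

Essential freeness implies that $\mu$ has no atoms. So, for almost every pair $(x,y)$, the $2|F_n|$ points $\alpha^tx,\alpha^ty$ with $t\in F_n$ are distinct. For large $l$ they lie in distinct atoms of $\mathcal D_l$. In that case the $E\triangle Z$-names of $x$ and $y$ agree with probability at most $(1-\theta)^{|F_n|}$. Therefore $\mathbb E\,b_n(E\triangle Z)<e^{-mn}/4$ for large $l$. By Markov's inequality, some $Z$ satisfies both $\mu(Z)\le2\theta$ and $E\triangle Z\in O_m$. ∎

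**Proof of Corollary C.** Let $K$ be the unit ball of a norm $p$. Theorem A and the symmetry of $K$ give
$$sh_\mu(\alpha,p)=\sum_{\chi\in\Sigma\cup-\Sigma}\frac{c_\chi+c_{-\chi}}2\,\bar\chi(K).$$

Suppose the vectors with positive coefficient span a proper subspace $V$. Boxes of volume $1$ that are short in $V$ and long in $V^\perp$ make the sum arbitrarily small.

Otherwise, Minkowski's existence and uniqueness theorem [S, Chapter 8] gives a polytope $\Pi$ with the prescribed facet normals and areas, unique up to translation. By uniqueness it is centrally symmetric, and we centre it at $0$. The sum above is $k$ times the mixed volume $V(\Pi,\dots,\Pi,K)$. Minkowski's inequality [S, Chapter 7] states that
$$V(\Pi,\dots,\Pi,K)\ge\operatorname{vol}(\Pi)^{1-1/k}\operatorname{vol}(K)^{1/k},$$
with equality exactly when $K$ is homothetic to $\Pi$. The corollary follows. ∎
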